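\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Li}[1]{\mathbb{L}^{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ovl}{\overline}
\newcommand{\pow}[1]{^{(#1)}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\an}{\mathrm{an}}
\newcommand{\res}{\mathrm{r}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Linkage and henselian valuations]{Linkage of Pfister forms over function fields over arbitrary henselian valued fields}
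\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A field is an $\Li{d}$-field if, over each of its function fields in one variable, $(d+1)$-fold Pfister forms are linked and $(d+2)$-fold Pfister forms are isotropic.
We determine how this property behaves under henselian valuations of any rank, characteristic and residue characteristic.
If $[vK:2vK]=2^m$, then $K$ is an $\Li{d+m}$-field if and only if its residue field is an $\Li{d}$-field and its maximal unramified extension is an $\Li{d+m}$-field.
The last condition is superfluous for maximally complete fields, in particular for all complete discretely valued fields.
It cannot be omitted in general, not even for defectless fields.
This settles a problem posed by Daans.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E81 (primary), 11E04, 12J10 (secondary)
\end{abstract}
\maketitle

\section{Introduction}
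Consider the function field of a curve over a finite field.
By class field theory, the norm forms of two quaternion algebras over it can be presented with one of their two parameters in common.
For a curve over a $p$-adic field the same happens one degree higher: two $3$-fold Pfister forms can be presented with two of their three parameters in common.
This paper determines when a statement of this kind passes from the residue field of a henselian valuation to the valued field.

Two $(d+1)$-fold Pfister forms are \emph{linked} if they contain a common $d$-fold Pfister form.
Following Daans \cite{Daa24}, we call $K$ an \emph{$\Li{d}$-field} if, over every function field in one variable $F/K$, all $(d+2)$-fold Pfister forms are isotropic and any two $(d+1)$-fold Pfister forms are linked.

Let $(K,v)$ be a henselian valued field with residue field $Kv$ and value group $vK$, and let $[vK:2vK]=2^m$.
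Daans proved two transfer theorems.
If $\charac(Kv)\neq 2$, $d\geq1$ and $Kv$ is an $\Li{d}$-field, then $K$ is an $\Li{d+m}$-field \cite[Theorem 6.3]{Daa24}.
In the \emph{dyadic} case $\charac(Kv)=2$, he reached the same conclusion when $v$ is discrete, $\charac(K)=0$ and $[Kv:Kv\pow{2}]\leq 2^{d-1}$, where $Kv\pow{2}$ is the subfield of squares \cite[Theorem 6.6]{Daa24}.
This bound implies that $Kv$ is an $\Li{d}$-field, but it fails for basic $\Li{d}$-fields such as $\ovl{\mathbb F}_2(X_1,\dots,X_d)$.
He asked whether it suffices that $Kv$ be an $\Li{d}$-field, and whether other valuations can be admitted.

We answer both questions.
The starting point is a criterion with no restriction on the henselian valuation.
Write $K^{un}$ for the maximal unramified extension of $K$.

\begin{thm*}[see Theorem \ref{T:main}]
Let $(K,v)$ be a henselian valued field with $[vK:2vK]=2^m$.
Then $K$ is an $\Li{d+m}$-field if and only if $Kv$ is an $\Li{d}$-field and $K^{un}$ is an $\Li{d+m}$-field.
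\end{thm*}

For the base fields of semi-global fields, and for many others, the condition on $K^{un}$ disappears.

\begin{thm*}[see Theorem \ref{T:maximal}]
Let $(K,v)$ be maximally complete, or henselian discretely valued of characteristic $0$, with $[vK:2vK]=2^m$.
Then $K$ is an $\Li{d+m}$-field if and only if $Kv$ is an $\Li{d}$-field.
\end{thm*}

In particular, the finite field in Daans's theorem on higher local fields \cite[Theorem 6.10]{Daa24} can be replaced by any $\Li{d}$-field (Corollary \ref{C:tower}).
Under his original bound on the residue field, discreteness can be weakened much further.

\begin{thm*}[see Theorem \ref{T:defectless}]
Let $(K,v)$ be a dyadic henselian defectless field with $[vK:2vK]=2^m$ and $[Kv:Kv\pow{2}]\leq 2^{d-1}$.
Then $K$ is an $\Li{d+m}$-field.
\end{thm*}

The two improvements cannot be combined.
There is a dyadic henselian defectless field $K$ of characteristic $0$ with $m=1$ such that $Kv$ is an $\Li{1}$-field while $K$ is not an $\Li{2}$-field (Example \ref{E:defectless}).
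In the presence of defect, $Kv$ and $vK$ give no bound at all (Example \ref{E:defect}).

Transfer theorems for the $u$-invariant of function fields were obtained in the non-dyadic case in \cite{HHK09,Meh19,BDM25}, and complete discretely valued fields of characteristic $0$ with perfect residue field of characteristic $2$ are treated in \cite{PS14}.
The cohomological dimension of maximally complete fields of rank $1$ and mixed characteristic was recently computed in \cite{ILM26}, extending a theorem of Kato.
For those fields this accounts for the isotropy part of the second theorem, though not for linkage.

Like \cite{Daa24}, we rely on Mehmeti's local-global principle \cite{Meh19}.
The difficulty is that a function field carries valuations with defect even when $v$ is discrete, and residue forms do not classify quadratic forms there.
We show that the wild part of a top-degree form is either zero or so large that it leaves no room for a tame part (Proposition \ref{P:tame}).
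Over a maximally complete base, a dimension count in the style of Tsen bounds wild forms regardless of defect (Proposition \ref{P:count}).
Section \ref{S:lgp} extends the local-global principle to henselian fields of characteristic $2$ and, for the forms we need, to arbitrary rank.

\section{Preliminaries on quadratic forms and linkage}
We use the notation of \cite{Daa24} and refer to \cite{EKM08} for background.
We have $0\in\nat$ and $\nat^+=\nat\smallsetminus\{0\}$.
A quadratic form $q$ is \emph{non-singular} if its polar form $\mf b_q(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate, and then $q_\an$ denotes its anisotropic part.
Pfister forms are quadratic Pfister forms $\llangle a_1,\dots,a_{n-1},b]]$, where $\llangle b]]=X^2-XY-bY^2$.
For $n\geq1$, a \emph{form in $I^n_qK$} is a non-singular form which is Witt equivalent to a sum of scaled $n$-fold Pfister forms.
By a form in $I^0_qK$ we mean any non-singular form.

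\begin{thm}\label{T:degree}
Let $n\in\nat$. A non-singular form $q$ over $K$ lies in $I_q^nK$ if and only if, for every field extension $L/K$, the dimension of $(q_L)_\an$ is $0$ or at least $2^n$.
\end{thm}
\begin{proof}
Necessity is the Arason--Pfister Hauptsatz \cite[Section 23]{EKM08}.
Sufficiency is Knebusch's degree conjecture, see \cite[Section 4.3]{OVV07} and \cite[Section 40]{EKM08}, and \cite{AB03} for characteristic $2$.
\end{proof}

We call $q$ \emph{round} if $aq\cong q$ for every non-zero value $a$ of $q$.
Pfister forms are round.
If $n\geq1$ and $I_q^{n+1}K=0$, then every form $q$ in $I_q^nK$ satisfies $aq\cong q$ for all $a\in K^\times$.
Such a form is thus round and, unless it is zero, represents all of $K^\times$.

\begin{defi}
For $n\in\nat$, a field $K$ is \emph{top-$n$-linked} if every anisotropic form in $I_q^nK$ has dimension at most $2^n$.
\end{defi}

For $n\geq1$ this means that $n$-fold Pfister forms are linked and $I_q^{n+1}K=0$ \cite[Proposition 3.6]{Daa24}.
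So $K$ is an $\Li{d}$-field precisely when all function fields in one variable over $K$ are top-$(d+1)$-linked.
Examples are $C_d$-fields, and fields of characteristic $2$ with $[K:K\pow2]\leq2^{d-1}$ \cite[Proposition 3.5, Examples 3.7]{Daa24}.

\begin{lem}\label{L:basic}
Let $d\in\nat$ and let $K$ be an $\Li{d}$-field.
\begin{enumerate}[(a)]
\item Every extension of $K$ of transcendence degree $1$ is top-$(d+1)$-linked. Every algebraic extension of $K$ is an $\Li{d}$-field and is top-$d$-linked.
\item If $\charac(K)=2$, then $[K:K\pow2]\leq2^d$.
\item Every subfield $K_0$ which is existentially closed in $K$ is an $\Li{d}$-field.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Being top-$(d+1)$-linked is preserved by directed unions.
For the last claim, if $\varphi$ is anisotropic in $I^d_qL$, then $\varphi\perp-T\varphi$ is anisotropic in $I_q^{d+1}L(T)$.

(b) If $a_1,\dots,a_{d+1}\in K$ are $2$-independent, then comparing leading coefficients shows that $\llangle a_1,\dots,a_{d+1},T]]$ is anisotropic over $K(T)$.

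(c) Let $F/K_0$ be a function field in one variable.
As $K$ embeds over $K_0$ into an ultrapower of $K_0$, the ring $F\otimes_{K_0}K$ embeds into the corresponding ultrapower of $F$.
Its fraction field is a function field in one variable over $K$, and anisotropic forms over $F$ stay anisotropic over it.
\end{proof}

\section{Tame and wild forms over valued fields}
For a valued field $(L,w)$, possibly trivially valued, we write $\mc O_w$ for the valuation ring, $\mf m_w$ for its maximal ideal and $L_w$ for the henselisation; see \cite{EP05}.
An algebraic extension is \emph{inert} if each finite subextension has a separable residue field extension of the same degree.
A henselian field is \emph{strictly henselian} if its residue field is separably closed, as is the case for its maximal inert extension $L^{un}$.
It is \emph{defectless} if $[L':L]=[w'L':wL][L'w':Lw]$ for all finite extensions $(L',w')$.

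An extension with the same value group and residue field is \emph{immediate}.
A valued field without proper immediate extensions is \emph{maximally complete}; equivalently, all its pseudo-Cauchy sequences have pseudo-limits \cite{Kap42}.
Such fields are henselian and defectless.
They include complete discretely valued fields and fields of Hahn series.

Every field extension $k/Lw$ is the residue field extension of a valued extension $L'/L$ with value group $wL$.
Indeed, one lifts generators one at a time, using Gauss extensions and monic lifts of minimal polynomials.
If $k/Lw$ is finite, this gives $[L':L]=[k:Lw]$.
If $k/Lw$ is a function field in one variable, so is $L'/L$.

For the rest of this section, let $(L,w)$ be henselian.
An anisotropic form $q\colon V\to L$ satisfies the Schwarz inequality
\begin{equation}\label{eq:schwarz}
2w(\mf b_q(x,y))\geq w(q(x))+w(q(y)),
\end{equation}
and hence $w(q(x+y))\geq\min\{w(q(x)),w(q(y))\}$; see \cite[Lemma 9]{ET11}.
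So $q$ induces an anisotropic form $\res(q)$ over $Lw$ on the space
\[
\{x\in V\mid w(q(x))\geq0\}\,/\,\{x\in V\mid w(q(x))>0\}.
\]

\begin{defi}
A form is \emph{unimodular} if it is given by a polynomial $\varphi$ over $\mc O_w$ with non-singular reduction $\ovl\varphi$.
A form $q$ is \emph{tame} if it has a presentation
\begin{equation}\label{eq:pres}
q\cong a_1\varphi_1\perp\dots\perp a_l\varphi_l
\end{equation}
with $a_i\in L^\times$ and $\varphi_i$ unimodular and non-zero.
For $s\in\nat^+$, we call $q$ \emph{$s$-uniform} if moreover one can arrange that $a_1=1$, $\dim\varphi_1\geq s$, and $a_iq\cong q$ for all $i$.
A form is \emph{wild} if it is anisotropic and \eqref{eq:schwarz} is strict for all non-zero $x,y$.
\end{defi}

Being $s$-uniform is a first-order condition on the coefficients of $q$, and it is preserved by extensions of valued fields.
We call \eqref{eq:pres} \emph{reduced} if the $w(a_i)$ are distinct modulo $2wL$.
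Any presentation becomes reduced if we merge each summand into the first one whose coefficient has the same class in $wL/2wL$.
The following is Springer's theorem for tame forms; compare \cite{ET11} and \cite[Section 4]{Daa24}.

\begin{lem}\label{L:springer}
If \eqref{eq:pres} is reduced, then $\dim q_\an=\sum_i\dim(\ovl{\varphi_i})_\an$.
If in addition $q$ is anisotropic, then $\ovl{\varphi_i}\cong\res(a_i^{-1}q)$.
\end{lem}
\begin{proof}
By Hensel's lemma, a hyperbolic plane in $\ovl{\varphi_i}$ lifts to $\mc O_w$ and splits off with unimodular complement.
So we may assume all $\ovl{\varphi_i}$ anisotropic.
Then $w(\varphi_i(x_1,x_2,\dots))=2\min_jw(x_j)$, and non-zero values of different summands have different valuations.
Both claims follow.
\end{proof}

\begin{prop}\label{P:uniform}
Let $q$ be an anisotropic form over $L$ and $s\in\nat^+$.
\begin{enumerate}[(a)]
\item If $q$ is $s$-uniform, then $\res(q)$ is non-singular of dimension at least $s$, and there is a positive integer $l\leq[wL:2wL]$ such that
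\[
\dim(q_{L'})_\an=l\cdot\dim(\res(q)_{L'w'})_\an
\]
for every henselian extension $(L',w')$ with $w'L'=wL$.
\item If $q$ is tame and round, $[wL:2wL]$ is finite and $\dim q>(s-1)[wL:2wL]$, then $q$ is $s$-uniform.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Merging summands preserves the conditions defining uniformity, so we may take \eqref{eq:pres} reduced.
Then $\ovl{\varphi_i}\cong\res(a_i^{-1}q)\cong\res(q)$ for all $i$.
Apply Lemma \ref{L:springer} over $L'$.

(b) Take a reduced presentation and rescale by units so that each $\varphi_i$ represents $1$.
Then $a_iq\cong q$ by roundness.
Since $q\cong a_1^{-1}q$, we may assume $a_1=1$.
As in (a), all $\varphi_i$ have the same dimension, which is $\dim q/l>s-1$.
\end{proof}

Wild forms were studied by Elomary and Tignol.
The next lemma is essentially contained in \cite[Lemma 13, Theorem 16]{ET11}, apart from its last assertion.

\begin{lem}\label{L:wild}
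Assume that $w$ is dyadic and let $q$ be an anisotropic form over $L$.
\begin{enumerate}[(a)]
\item We have $q\cong q_1\perp q_2$, where $q_2$ is wild and $q_1$ is a sum of forms $a(X^2+XY+cY^2)$ with $a\in L^\times$ and $c\in\mc O_w$.
In particular, if $L$ is strictly henselian, then $q$ is wild.
\item If $q$ is wild, then $q_{L^{un}}$ is anisotropic.
If moreover $q_{L^{un}}$ represents $a\in L^\times$, then $q$ represents an element of $a(1+\mf m_w)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that equality holds in \eqref{eq:schwarz} for non-zero $x,y$.
Rescale $y$ so that $\mf b_q(x,y)=q(x)$.
Then $q(Xx+Yy)=q(x)(X^2+XY+cY^2)$ with $c\in\mc O_w^\times$.
This binary form is non-singular, so it splits off, and we conclude by induction.
Over a strictly henselian field such a binary form is isotropic.

(b) Let $(L',w)$ be a finite inert extension.
Lift a basis of $L'w/Lw$ to a basis $\theta_1=1,\theta_2,\dots,\theta_r$ of $L'/L$.
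As $L'w/Lw$ is separable of characteristic $2$, the residues of the $\theta_i^2$ are linearly independent over $Lw$.
Hence
\begin{equation}\label{eq:theta}
w\Bigl(\sum\nolimits_i\theta_i^2c_i\Bigr)=\min\nolimits_iw(c_i)\quad\text{for all }c_1,\dots,c_r\in L.
\end{equation}
Let $x=\sum\theta_ix_i\neq0$ with $x_i\in V$, and put $\gamma=\min_iw(q(x_i))$.
In
\[
q(x)=\sum\nolimits_i\theta_i^2q(x_i)+\sum\nolimits_{i<j}\theta_i\theta_j\mf b_q(x_i,x_j)
\]
the first sum has valuation $\gamma$, and the second has larger valuation because $q$ is wild.
So $q(x)\neq0$.
If $q(x)=a\in L$, then $w(a)=\gamma$ and $w(\sum\theta_i^2q(x_i)-a)>\gamma$.
Now \eqref{eq:theta} gives $w(q(x_1)-a)>w(a)$.
\end{proof}

For forms over a maximally complete field itself, orthogonal bases are a known source of dimension bounds; see \cite{MMW91} and \cite[Section 5]{CM26}.
We apply them to finite-dimensional subspaces over a maximally complete \emph{subfield}.

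\begin{prop}\label{P:count}
Let $(K,v)$ be a dyadic maximally complete field such that $N=[vK:2vK][Kv:Kv\pow2]$ is finite.
Let $(L,w)$ be a henselian extension of $(K,v)$ of transcendence degree $1$.
Then every wild form over $L$ has dimension at most $2N$.
\end{prop}
\begin{proof}
Let $q\colon V\to L$ be wild.
Let $S\subseteq V$ and $W\subseteq L$ be finite-dimensional $K$-subspaces with $q(S)\subseteq W$.
We claim that
\begin{equation}\label{eq:count}
\dim_KS\leq N\dim_KW.
\end{equation}

The function $\alpha=\frac12w\circ q$ is ultrametric, and $\alpha(cx)=v(c)+\alpha(x)$ for $c\in K$.
We recall why $S$ has a basis $(x_i)$ with $\alpha(\sum c_ix_i)=\min_i\alpha(c_ix_i)$ for all $c_i\in K$.
Suppose that a proper subspace $S'$ has such a basis, and let $y\in S\smallsetminus S'$.
For $z\in S'$ consider
\[
B_z=\{z'\in S'\mid\alpha(y-z')\geq\alpha(y-z)\}=\{z'\in S'\mid\alpha(z-z')\geq\alpha(y-z)\}.
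\]
These sets form a chain, and in coordinates each is a product of cosets of $\mc O_v$-submodules of $K$.
By maximal completeness they have a common point $z_0$.
Then $\alpha(y-z_0)$ is maximal, so $y-z_0$ can be added to the basis.

For such a basis of $S$, wildness gives $w(\sum c_i^2q(x_i))=\min_iw(c_i^2q(x_i))$ for all $c_i\in K$.
Pass to the graded objects associated with the valuation.
The graded field $\gr K$ has characteristic $2$ and has degree $N$ over its graded subfield of squares.
The last equality says that the initial forms of the $q(x_i)$ in $\gr W$ are linearly independent over that subfield.
Since $\dim_{\gr K}\gr W\leq\dim_KW$, we obtain \eqref{eq:count}.

Now fix a basis of $V$, and let $U\subseteq L$ be the $K$-span of $1$ and the coefficients of $q$.
Let $U^j$ be the span of all products of $j$ elements of $U$.
As $L/K$ has transcendence degree $1$, the Hilbert function $h(j)=\dim_KU^j$ is eventually a non-zero polynomial of degree at most $1$.
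Let $S$ consist of the vectors with all coordinates in $U^j$, and let $W=U^{2j+1}$.
Then \eqref{eq:count} reads $h(j)\dim q\leq Nh(2j+1)$.
Letting $j\to\infty$ gives $\dim q\leq2N$.
\end{proof}

\section{Linkage over henselian fields}

\begin{prop}\label{P:tame}
Let $(L,w)$ be henselian and $n\in\nat^+$.
If $L^{un}$ is top-$n$-linked, then every anisotropic form $q$ in $I_q^nL$ with $\dim q>2^n$ is tame.
\end{prop}
\begin{proof}
If $w$ is not dyadic, diagonalise $q$.
Otherwise write $q\cong q_1\perp q_2$ as in Lemma \ref{L:wild}(a), and suppose that $q_2\neq0$.
Over $L^{un}$ the form $q_1$ is hyperbolic, so $q_2$ becomes a form in $I_q^nL^{un}$.
It remains anisotropic by Lemma \ref{L:wild}(b).
By hypothesis, $\dim q_2\leq2^n$ and $q_2$ represents every non-zero element over $L^{un}$.

In particular $q_1\neq0$, so $q_1$ has a summand $a(X^2+XY+cY^2)$ with $c\in\mc O_w$.
By Lemma \ref{L:wild}(b), $q_2$ represents $-a(1+\mu)$ over $L$ for some $\mu\in\mf m_w$.
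By Hensel's lemma there is $y\in L$ with $y+cy^2=\mu$, so $q_1$ represents $a(1+\mu)$.
This contradicts the anisotropy of $q$.
\end{proof}

\begin{thm}\label{T:local}
Let $d,m\in\nat$ with $n=d+m\geq1$, and let $(L,w)$ be henselian with $[wL:2wL]\leq2^m$.
If $Lw$ is top-$d$-linked and $L^{un}$ is top-$n$-linked, then $L$ is top-$n$-linked.
\end{thm}
\begin{proof}
Suppose that $q$ is a round anisotropic form in $I_q^nL$ with $\dim q>2^n$.
It is tame by Proposition \ref{P:tame}, hence $1$-uniform by Proposition \ref{P:uniform}(b).
Let $l\leq2^m$ be as in Proposition \ref{P:uniform}(a).
Given a field extension $k/Lw$, choose a henselian extension $L'$ with value group $wL$ and residue field $k$.
Then $l\cdot\dim(\res(q)_k)_\an=\dim(q_{L'})_\an$ is $0$ or at least $2^n$.
By Theorem \ref{T:degree}, $\res(q)$ lies in $I_q^dLw$.
Thus $\dim q=l\cdot\dim\res(q)\leq2^{m+d}$, a contradiction.

So no such $q$ exists.
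Applied to $(n+1)$-fold Pfister forms, this gives $I_q^{n+1}L=0$.
Hence all forms in $I_q^nL$ are round, and the statement follows.
\end{proof}

\section{Local-global principles}\label{S:lgp}
In this section $(K,v)$ is henselian and $F/K$ is a function field in one variable.
For a valuation $w$ on $F$, we write $wK$ and $Kw$ for the value group and residue field of $w|_K$.
We use three standard facts.
\begin{enumerate}
\item[(V1)] If $Fw/Kw$ is transcendental, then it is a function field in one variable and $[wF:2wF]=[wK:2wK]$.
In any case $[wF:2wF]\leq2[wK:2wK]$, and this inequality holds for all extensions of transcendence degree $1$.
See \cite[Theorem 3.4.3]{EP05} and \cite[Proposition 6.2]{Daa24}.
\item[(V2)] If $\mc O_v\subseteq\mc O_w$ and $Fw/Kw$ is algebraic, then $F_w=F_{w'}$ for some $w'$ extending $v$.
Indeed, $v$ induces a henselian valuation on $Kw$, hence on $Fw$, and we compose $w$ with it.
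\item[(V3)] If $v$ has rank $1$, with completion $\widehat K$, then a smooth $K$-scheme with a $\widehat K$-point has a $K$-point.
Indeed, by the implicit function theorem we may move the point so that its \'etale coordinates lie in $K$, and $K$ is separably closed in $\widehat K$.
\end{enumerate}

\begin{thm}[Mehmeti]\label{T:Mehmeti}
Assume that $(K,v)$ is complete of rank $1$.
A non-singular form $q$ over $F$ of dimension at least $3$ is isotropic if it is isotropic over $F_w$ for all valuations $w$ extending $v$.
\end{thm}
\begin{proof}
We include the deduction, as the quadratic form statement in \cite{Meh19} excludes characteristic $2$.
The following holds in all characteristics \cite[Corollary 3.18]{Meh19}.
Let a connected rational linear algebraic group $G$ over $F$ act on a smooth $F$-variety $X$, with $G(E)$ transitive on $X(E)$ for every field extension $E/F$ such that $X(E)\neq\emptyset$.
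If $X$ has a point over the completion of $F$ at every rank $1$ valuation which extends $v$ or is trivial on $K$, then $X(F)\neq\emptyset$.

Let $X$ be the projective quadric of $q$ and $G$ the identity component of $\mathrm O(q)$.
The local points exist by hypothesis and (V2).
Transitivity follows from Witt's theorem, since every isotropic line is fixed by a reflection when $\dim q\geq3$.
In characteristic different from $2$, the group $G$ is rational by the Cayley transform.

In characteristic $2$ we use Wall's parametrisation.
The matrices $B$ with $x^tBx=q(x)$ form an affine space, and $M=B+B^t$ is the matrix of $\mf b_q$.
The maps $B\mapsto-B^{-1}B^t$ and $g\mapsto M(1-g)^{-1}$ are inverse isomorphisms between the open subset $\det B\neq0$ of this space and the open subset $\det(1-g)\neq0$ of $\mathrm O(q)$.
The latter meets a maximal torus of $G$, as $\dim q$ is even.
So $G$ is rational.
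\end{proof}

In characteristic different from $2$, completeness was removed in \cite[Theorem 4.4]{BDGMZ}.
In characteristic $2$ the extension $\widehat K/K$ may be inseparable, and an anisotropic form may then become isotropic over $F\widehat K$.
We get around this by deforming a free section, a standard device from the theory of rational curves \cite[Chapter II]{Kol96}.

For a vector bundle $\mc V$ on a scheme $Z$ and a quadratic form $q\colon\mc V\to\mc O_Z$, let $\mc Q\subseteq\mathbb P(\mc V)$ be the scheme of isotropic lines $\ell$ such that $\mf b_q(\ell,\cdot)$ is nowhere zero.
It is smooth over $Z$.
A point of $\mc Q$ over a semi-local ring is spanned by the first member of a \emph{hyperbolic pair} $e,f$, meaning that $q(e)=q(f)=0$ and $\mf b_q(e,f)=1$.

\begin{lem}\label{L:free}
Let $k$ be an infinite field and $Z$ a finite flat scheme over $\mathbb P^1_k$, possibly non-reduced.
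Let $\mc V$ have rank $r+2\geq3$, and let $q$ be non-singular at the generic points of $Z$.
If every fibre of $\mc Q\to Z$ has a rational point, then there is a section $s\colon Z\to\mc Q$ with $H^1(Z,s^*T_{\mc Q/Z})=0$.
\end{lem}
\begin{proof}
Let $A$ be the finite $k(T)$-algebra given by the generic fibre of $Z$.
For a closed point $P\in\mathbb P^1_k$ with uniformiser $t_P$, let $R_P$ be the completed semi-local ring of $Z$ above $P$, and put $A_P=R_P[t_P^{-1}]$.
By smoothness, $\mc Q$ has points over $A$ and over each $R_P$.

Choose a hyperbolic pair $e,f$ in $\mc V\otimes A$ and identify its orthogonal complement with $A^r$.
Choose $u_1\in A^r$ with $q(u_1)\in A^\times$.
The formula
\[
\sigma(u)=e+u-q(u)f
\]
defines an isomorphism $[\sigma]$ from $\mathbb A^r_A$ onto the open subscheme $\mf b_q(\ell,f)\neq0$ of $\mc Q_A$.
Let $\Sigma\subseteq\mathbb P^1_k$ be a non-empty finite set of closed points outside which our basis of $\mc V\otimes A$ is a basis of $\mc V$, the vector $u_1$ is regular and $q(u_1)$ is a unit.
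We may assume that $\infty\notin\Sigma$.

Let $P\in\Sigma$.
A hyperbolic pair in $\mc V\otimes R_P$ with orthogonal complement $U'$ yields in the same way vectors $\sigma'(u')$, for $u'\in U'$, which define points of $\mc Q(R_P)$.
Put $\lambda=\mf b_q(\sigma'(u'),f)$.
Over each residue field of $A_P$ the quadric is irreducible, so $\lambda$ is a non-zero polynomial in $u'$ there.
The norm of $\lambda$ to the completion of $k(T)$ is therefore a non-zero polynomial function on $U'\otimes A_P$, and it cannot vanish on the lattice $U'$.
Choose $u'\in U'$ with $\lambda\in A_P^\times$.
Then $\sigma'(u')=\lambda\sigma(u_P)$ for some $u_P\in A_P^r$.

Let $x$ be a vector of $r$ variables.
Fix $M$ so large that $\lambda\sigma(u_P+t_P^Mx)\equiv\lambda\sigma(u_P)$ modulo $t_P\mc V\otimes R_P[x]$ for each $P\in\Sigma$.
Then
\begin{equation}\label{eq:atP}
x\mapsto[\sigma(u_P+t_P^Mx)]\quad\text{extends to a morphism }\mathbb A^r_{R_P}\to\mc Q.
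\end{equation}
By the Chinese remainder theorem there is $u_0\in A^r$, regular outside $\Sigma\cup\{\infty\}$, with $u_0-u_P\in t_P^MR_P^r$ for all $P\in\Sigma$.
Let $g\in k[T]$ be a non-zero polynomial vanishing on $\Sigma$, and put $u=u_0+g^Nu_1$.
For large $N$, the vector $u$ satisfies the same congruences as $u_0$, and $g^{-N}u_0\in T^{-1}R_\infty^r$.
Then $g^{-2N}\sigma(u+g^NT^{-1}x)\equiv-q(u_1)f$ modulo $T^{-1}$, so that
\begin{equation}\label{eq:atinfty}
x\mapsto[\sigma(u+g^NT^{-1}x)]\quad\text{extends to a morphism }\mathbb A^r_{R_\infty}\to\mc Q.
\end{equation}

By \eqref{eq:atP} and \eqref{eq:atinfty}, $[\sigma(u)]$ extends to a section $s$ over $Z$.
The derivative of $[\sigma]$ at $u$ identifies $A^r$ with the generic fibre of $s^*T_{\mc Q/Z}$.
Again by \eqref{eq:atP} and \eqref{eq:atinfty}, it maps $\mc O_Z(D)^r$ into $s^*T_{\mc Q/Z}$, where $D$ is the pull-back of the divisor
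\[
(N\deg g-1)\cdot\infty-M\sum\nolimits_{P\in\Sigma}P.
\]
The cokernel has finite support, and $H^1(Z,\mc O_Z(D))=0$ for large $N$.
Hence $H^1(Z,s^*T_{\mc Q/Z})=0$.
\end{proof}

\begin{prop}\label{P:rank1}
Theorem \ref{T:Mehmeti} holds for every henselian $(K,v)$ of rank $1$.
\end{prop}
\begin{proof}
By hypothesis, $q$ is isotropic over every henselian extension of $(K,v)$ containing $F$.
Let $C$ be the regular projective curve over $K$ with function field $F$.
By (V2), $q$ is isotropic over the completion of $F$ at each closed point of $C$.

We can therefore extend $q$ to a form $\mc V\to\mc O_C$ on a vector bundle whose completion at every closed point contains a hyperbolic pair.
To do so, start with any lattice.
At almost all points it is unimodular and has this property.
At the others, replace its completion by the sum of a hyperbolic plane and a small lattice in the orthogonal complement.

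Put $Z=C\times_K\widehat K$ and let $z\in Z$, with residue field $\kappa(z)$.
We check that the fibre of $\mc Q_Z$ over $z$ has a rational point.
If $z$ lies over a closed point of $C$, this holds by construction.
Otherwise $F\subseteq\kappa(z)$.
If $z$ is closed, then $\kappa(z)$ is finite over $\widehat K$, hence henselian, so $q$ is isotropic over it.
If $z$ is generic, then Theorem \ref{T:Mehmeti} applies to $\kappa(z)/\widehat K$.

Let $s$ be the section given by Lemma \ref{L:free}.
The sections of $\mc Q\to C$ form a $K$-scheme locally of finite type, namely an open subscheme of a Hilbert scheme.
It is smooth at the $\widehat K$-point $s$, because the obstructions to deforming $s$ lie in $H^1(Z,s^*T_{\mc Q_Z/Z})=0$.
By (V3) it has a $K$-point, so $q$ is isotropic over $F$.
\end{proof}

In higher rank, different residue forms of $q$ may be anisotropic at different valuations of the residue field.
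Uniformity rules this out.
The strategy of induction on the rank and descent to finite rank is taken from \cite{BDGMZ,Daa24}.

\begin{thm}\label{T:lgp}
Let $(K,v)$ be henselian of arbitrary rank and let $q$ be a non-singular form over $F$.
Assume that
\begin{enumerate}[(i)]
\item $q_{F_w}$ is isotropic for every valuation $w$ on $F$ extending $v$;
\item $q_{F_w}$ is isotropic or $3$-uniform for every valuation $w$ on $F$, the trivial one included, such that $\mc O_v\subseteq\mc O_w$ and $Fw/Kw$ is transcendental.
\end{enumerate}
Then $q$ is isotropic.
\end{thm}
\begin{proof}
Assume first that $v$ has finite rank, and suppose that $q$ is anisotropic.
Among the valuations $w$ with $\mc O_v\subseteq\mc O_w$ and $q_{F_w}$ anisotropic, which include the trivial one, choose one with $\mc O_w\cap K$ minimal.
By (i), (V1) and (V2), we have $\mc O_w\cap K\neq\mc O_v$, and $Fw/Kw$ is a function field in one variable.
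By (ii) and Proposition \ref{P:uniform}(a), the anisotropic form $\res(q_{F_w})$ is non-singular of dimension at least $3$.

Let $v_1$ be the rank $1$ coarsening of the valuation induced by $v$ on $Kw$.
It is henselian.
By Proposition \ref{P:rank1}, $\res(q_{F_w})$ stays anisotropic over $(Fw)_{w_1}$ for some $w_1$ extending $v_1$.
Let $L'$ be the inert extension of $F_w$ with residue field $(Fw)_{w_1}$.
Then $q_{L'}$ is anisotropic by Proposition \ref{P:uniform}(a).
But $L'$ contains $F_{w'}$, where $w'$ is the composite of $w$ and $w_1$, and $\mc O_v\subseteq\mc O_{w'}\cap K\subsetneq\mc O_w\cap K$.
This contradicts the choice of $w$.

Now let $v$ be arbitrary.
Every henselian field $(L,w)$ with $F\subseteq L$ and $\mc O_v\subseteq\mc O_w$ contains a henselisation of $F$.
By (i), (ii) and (V2), it therefore satisfies:
\begin{itemize}
\item[$(*)$] either $q_L$ is isotropic, or $q_L$ is $3$-uniform and $w(c)=0$ for some $c\in\mf m_v$.
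\end{itemize}
These fields form an elementary class in the language of valued fields with constants for $F$, and $(*)$ is a disjunction of first-order sentences indexed by $c$.
By the compactness theorem, finitely many axioms imply a finite part of the disjunction.
So there is a finitely generated subfield $F_0\subseteq F$, containing the coefficients of $q$, such that $(*)$ holds with $c\in\mf m_v\cap F_0$ for every henselian $(L,w)$ with $F_0\subseteq L$ and $\mc O_v\cap F_0\subseteq\mc O_w$.

We may assume that $F_0$ contains an element $T$ transcendental over $K$.
Choose a relatively algebraically closed subfield $K_1\subseteq K$, of finite transcendence degree over the prime field, such that $F_0\cap K\subseteq K_1$ and $F_0K_1$ is algebraic over $K_1(T)$.
Then $v|_{K_1}$ is henselian of finite rank.
By $(*)$, hypotheses (i) and (ii) hold for $q$ over the function field $F_0K_1/K_1$.
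So $q$ is isotropic by the first part.
\end{proof}

\section{Linkage over function fields}

\begin{thm}\label{T:main}
Let $d,m\in\nat$ and let $(K,v)$ be a henselian valued field with $[vK:2vK]=2^m$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $K$ is an $\Li{d+m}$-field.
\item $Kv$ is an $\Li{d}$-field and $K^{un}$ is an $\Li{d+m}$-field.
\item $Kv$ is an $\Li{d}$-field and every strictly henselian extension of $(K,v)$ of transcendence degree $1$ is top-$(d+m+1)$-linked.
\end{enumerate}
\end{thm}
\begin{proof}
Put $n=d+m+1$.

(i) $\Rightarrow$ (ii): The claim on $K^{un}$ follows from Lemma \ref{L:basic}(a).
A function field in one variable $E/Kv$ is the residue field of a function field in one variable $F/K$ with value group $vK$.
As $F$ is top-$n$-linked, $E$ is top-$(d+1)$-linked by \cite[Proposition 5.1]{Daa24}.

(ii) $\Rightarrow$ (iii): A strictly henselian extension of $(K,v)$ contains $K^{un}$, so Lemma \ref{L:basic}(a) applies.

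(iii) $\Rightarrow$ (i): Let $F/K$ be a function field in one variable.
Let $q$ be a form in $I_q^nF$ with $\dim q>2^n$ which is round over every algebraic extension of $F$.
We show that $q$ is isotropic by checking the hypotheses of Theorem \ref{T:lgp}.

Let $w$ extend $v$.
By (V1) and Lemma \ref{L:basic}(a), either $Fw$ is top-$(d+1)$-linked and $[wF:2wF]=2^m$, or $Fw$ is top-$d$-linked and $[wF:2wF]\leq2^{m+1}$.
Moreover $F_w^{un}$ is top-$n$-linked by (iii).
In both cases $F_w$ is top-$n$-linked by Theorem \ref{T:local}, so $q_{F_w}$ is isotropic.

Next let $\mc O_v\subseteq\mc O_w$ with $Fw/Kw$ transcendental, and assume that $q_{F_w}$ is anisotropic.
Extend the valuation induced by $v$ on $Kw$ to the separably closed residue field of $F_w^{un}$.
Composing with $w$ gives a strictly henselian valuation on $F_w^{un}$ extending $v$.
So $F_w^{un}$ is top-$n$-linked, and $q_{F_w}$ is tame by Proposition \ref{P:tame}.
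Since $wK$ is a quotient of $vK$, (V1) gives $[wF:2wF]\leq2^m$.
Thus $\dim q>2[wF:2wF]$, and $q_{F_w}$ is $3$-uniform by Proposition \ref{P:uniform}(b).
This shows that $q$ is isotropic.

Taking for $q$ an $(n+1)$-fold Pfister form, we find that $I_q^{n+1}$ vanishes for all function fields in one variable over $K$, hence for all their algebraic extensions.
The roundness assumption is therefore satisfied by every form in $I_q^nF$, and $F$ is top-$n$-linked.
\end{proof}

In the next theorem, the implication from $Kv$ to $K$ in case (a) is \cite[Theorem 6.3]{Daa24} when $d\geq1$.

\begin{thm}\label{T:maximal}
Let $d,m\in\nat$ and let $(K,v)$ be a henselian valued field with $[vK:2vK]=2^m$.
Assume one of the following:
\begin{enumerate}[(a)]
\item $v$ is not dyadic;
\item $(K,v)$ is maximally complete;
\item $v$ is discrete and $\widehat K/K$ is separable, which is automatic if $\charac(K)=0$.
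\end{enumerate}
Then $K$ is an $\Li{d+m}$-field if and only if $Kv$ is an $\Li{d}$-field.
\end{thm}
\begin{proof}
One implication is part of Theorem \ref{T:main}.
Assume that $Kv$ is an $\Li{d}$-field.
Let $(L,w)$ be a strictly henselian extension of $(K,v)$ of transcendence degree $1$, and let $q$ be an anisotropic non-singular form over $L$.

In case (a), Lemma \ref{L:springer} and (V1) give $\dim q\leq[wL:2wL]\leq2^{m+1}$.
In case (b) we may assume that $v$ is dyadic.
Then $q$ is wild by Lemma \ref{L:wild}(a), and $[Kv:Kv\pow2]\leq2^d$ by Lemma \ref{L:basic}(b).
So $\dim q\leq2^{d+m+1}$ by Proposition \ref{P:count}.
In both cases condition (iii) of Theorem \ref{T:main} holds.

In case (c), $\widehat K$ is an $\Li{d+m}$-field by (b).
By separability, every finitely generated $K$-subalgebra of $\widehat K$ lies in a smooth one.
So $K$ is existentially closed in $\widehat K$ by (V3), and Lemma \ref{L:basic}(c) applies.
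\end{proof}

\begin{cor}\label{C:tower}
Let $K_0,\dots,K_m$ be fields of any characteristics such that each $K_{i+1}$ is a complete discretely valued field with residue field $K_i$.
Then $K_m$ is an $\Li{d+m}$-field if and only if $K_0$ is an $\Li{d}$-field.
\end{cor}

\begin{ex}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is a $C_d$-field of characteristic $2$.
Then $K$ is an $\Li{d+1}$-field.
When $[Kv:Kv\pow2]=2^d$, for instance for $Kv=\ovl{\mathbb F}_2(\!(X_1)\!)\cdots(\!(X_d)\!)$, the index $d+1$ is optimal, whereas \cite[Theorem 6.6]{Daa24} gives $d+2$.
\end{ex}

We turn to defectless fields.

\begin{thm}\label{T:defectless}
Let $d\in\nat^+$, $m\in\nat$, and let $(K,v)$ be a dyadic henselian defectless field with $[vK:2vK]=2^m$ and $[Kv:Kv\pow2]\leq2^{d-1}$.
Then $K$ is an $\Li{d+m}$-field.
\end{thm}
\begin{proof}
Assume first that $\charac(K)=2$.
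A finite subextension of $K^{1/2}/K$ has ramification index at most $2^m$ and residue degree at most $2^{d-1}$.
As it has no defect, we get $[K:K\pow2]\leq2^{d+m-1}$, which suffices.

Now let $\charac(K)=0$.
The hypotheses pass to ultrapowers, so by Lemma \ref{L:basic}(c) we may assume that $(K,v)$ is $\aleph_1$-saturated.
Consider the coarsenings of $v$ with valuation ring $\mc O_v[\frac12]$ and with maximal ideal $\sqrt{2\mc O_v}$.
They decompose $v$ into three henselian valuations: $v_0$ on $K$, with residue field $K_1$ of characteristic $0$; $v_1$ on $K_1$, of rank $1$ and with residue field $K_2$ of characteristic $2$; and $v_2$ on $K_2$, with residue field $Kv$.
Let $2^{m_i}$ be the order of the value group of $v_i$ modulo $2$, so that $m=m_0+m_1+m_2$.

The field $(K_2,v_2)$ is defectless, since each of its finite extensions lifts to an extension of $(K,v)$ with the same degree, ramification index and residue degree.
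So $K_2$ is an $\Li{d+m_2}$-field by the first paragraph.
The field $(K_1,v_1)$ is maximally complete, as observed in \cite{AK16}: in rank $1$ pseudo-Cauchy sequences have countable cofinality, so saturation provides pseudo-limits.
Theorem \ref{T:maximal}(b) shows that $K_1$ is an $\Li{d+m_2+m_1}$-field, and Theorem \ref{T:maximal}(a) for $v_0$ concludes the proof.
\end{proof}

Together with Lemma \ref{L:basic}(b) and Theorem \ref{T:maximal}(a), this shows that at most one degree is lost over a defectless field.

\begin{cor}\label{C:plusone}
Let $(K,v)$ be henselian and defectless with $[vK:2vK]=2^m$.
If $Kv$ is an $\Li{d}$-field, then $K$ is an $\Li{d+m+1}$-field.
\end{cor}

The loss does occur.
The following example adapts a construction which Kuhlmann introduced to study the elementary theory of $\mathbb F_p(\!(t)\!)$ \cite{Kuh01}.

\begin{ex}\label{E:defectless}
The field $k=\ovl{\mathbb F}_2(t)$ is a $C_1$-field, hence an $\Li1$-field.
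We construct a henselian defectless field $(L,w)$ with value group $\mathbb R$ and residue field $k$ which is not an $\Li1$-field.

Choose $\mathbb Q$-linearly independent negative real numbers $\gamma_0,\gamma_1,\dots$ such that the sequence $2^i\gamma_i$ is strictly increasing.
In the Hahn series field $k(\!(s^{\mathbb R})\!)$, put
\[
c_j=s^{\gamma_j}\qquad\text{and}\qquad x_j=\sum\nolimits_{i\geq j}(tc_i^2)^{2^{i-j}}.
\]
Then $x_j=x_{j+1}^2+tc_j^2$ and $w(x_j)=2\gamma_j$.
Let $E=k(s^\gamma\mid\gamma\in\mathbb R)$ and $L_0=E(x_0,x_1,\dots)$, and let $(L,w)$ be a maximal immediate algebraic extension of $L_0$.
Note that $L$ is algebraic over $E(x_0)$.

We have $L_0=L_0\pow2(t)$, whence $[L:L\pow2]\leq2$.
As $t$ is not a square in $k$, the finite purely inseparable extensions of $L$ are the fields $L(t^{1/2^j})$, and they have no defect.
A valued field of positive characteristic with this property and without proper immediate algebraic extensions is henselian and defectless \cite{Kuh10}.

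We claim that $\llangle t,x_0]]$ is anisotropic over $L$.
Otherwise it is hyperbolic, so its subform $\llangle x_0]]\perp\langle t\rangle$ is isotropic.
As $t\notin L\pow2$, this gives $x_0=y^2+y+tz^2$ with $y,z\in L$.
Put $y_j=y+x_1+\dots+x_j$ and $z_j=z+c_0+\dots+c_{j-1}$.
By induction,
\[
x_j=y_j^2+y_j+tz_j^2.
\]
Since $w(y_j^2+tz_j^2)=2\min\{w(y_j),w(z_j)\}$ and $w(x_j)<0$, this minimum equals $\gamma_j$.
From $z_j=c_j+z_{j+1}$ and $\gamma_{j+1}>\gamma_j$ we deduce that $w(z_j)=\gamma_j$.

Take a non-zero $f\in E[X,Z]$ with $f(x_0,z)=0$.
Its coefficients involve finitely many $s^\gamma$.
Let $E_j$ be the field generated over $k$ by these and $c_0,\dots,c_{j-1}$.
Choose $j$ so large that $\gamma_j\notin\mathbb Q\cdot wE_j$ and $2^{j+1}>\deg f$.
Both $x_0-x_j^{2^j}$ and $z-z_j$ lie in $E_j$.
So the elements $x_j^{2^ja}z_j^b$ with $0\leq a,b\leq\deg f$ are linearly dependent over $E_j$.
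But their valuations $(2^{j+1}a+b)\gamma_j$ are distinct modulo $wE_j$.
This contradiction proves the claim, and $L$ is not an $\Li1$-field by Lemma \ref{L:basic}(a).

For an example of characteristic $0$, let $K$ be a complete discretely valued field of characteristic $0$ with residue field $L$, and let $v$ be the composite of its valuation with $w$.
Then $(K,v)$ is henselian and defectless, $[vK:2vK]=2$, and $Kv=k$ is an $\Li1$-field.
By Corollary \ref{C:tower}, $K$ is not an $\Li2$-field.
\end{ex}

Defectlessness cannot be dropped from Theorem \ref{T:defectless} or Corollary \ref{C:plusone}.
This was noted for characteristic $2$ in \cite[Remark 6.7]{Daa24}, and it carries over to characteristic $0$.

\begin{ex}\label{E:defect}
Let $L$ be the separable closure of $\mathbb F_2(X_1,X_2,\dots)$.
Any non-trivial valuation $w$ on $L$ is henselian, with divisible value group and algebraically closed residue field.
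Define $(K,v)$ from $(L,w)$ as at the end of Example \ref{E:defectless}.
Then $[vK:2vK]=2$ and $Kv$ is algebraically closed.
Since $[L:L\pow2]=\infty$, Lemma \ref{L:basic}(b) and Corollary \ref{C:tower} show that $K$ is not an $\Li{d}$-field for any $d$.
\end{ex}

Our results do not decide whether $K(T)$ is an $\Li{d+1}$-field for every $\Li{d}$-field $K$ \cite[Question 6.11]{Daa24}.
They also raise a new question.
In both examples above the failure is caused by an anisotropic Pfister form of too high a fold, so it is already visible in the cohomological dimension.

\begin{ques}
Let $K$ be a dyadic strictly henselian field of characteristic $0$ and of $2$-cohomological dimension $d$.
Is $K$ an $\Li{d}$-field?
\end{ques}

\end{document}
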